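\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\bQ{{\mathbb Q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Foliations with nef anticanonical class]{Foliations with nef anticanonical class and one-parameter families of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ou. On a projective manifold, a foliation with nef anticanonical class which is regular or has a compact leaf is the pullback of a foliation with numerically trivial canonical class, under a locally trivial fibration with rationally connected fibers. The proof combines semipositivity over curves with two classical purity theorems.
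\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Complex projective manifolds $X$ with $K_X\equiv 0$ are described by the Beauville--Bogomolov decomposition \cite{Bea83}. If $-K_X$ is only nef, the work of Cao \cite{Cao19} and Cao--H\"oring \cite{CH19} shows that $X$ is a locally trivial family of rationally connected manifolds over a manifold with numerically trivial canonical class.

One may ask for the same picture when $T_X$ is replaced by a foliation $\cF$. The case $K_\cF\equiv 0$ was studied by Loray, Pereira and Touzet \cite{LPT18}. Druel considered foliations with $-K_\cF$ nef in \cite{Dru17}, and obtained a structure theorem in \cite{Dru19} when $-K_\cF$ is semipositive. Its extension to the nef case, conjectured by Cao and H\"oring, is due to Ou \cite[Theorem 1.1]{Ou21}. Our purpose is to give a simpler proof of it.

\begin{thm}[Ou]\label{thm:main}
Let $X$ be a projective manifold, and let $\cF$ be a foliation on $X$ which is regular or has a compact leaf. If $-K_\cF$ is nef, then $\cF=f^{-1}\cG$, where $f\colon X\to Y$ is a locally trivial fibration with rationally connected fibers onto a projective manifold, and $\cG$ is a foliation on $Y$ with $K_\cG\equiv 0$.
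\end{thm}

As in \cite{Ou21}, the first step is the following reduction. It is due to Druel (see \cite[Section 6]{Dru17} and \cite[Claim 4.3]{Dru19}). We include a proof.

\begin{thm}\label{thm:reduction}
Under the assumptions of Theorem \ref{thm:main}, there is an almost holomorphic map $\psi\colon X\dashrightarrow V$ with rationally connected general fibers such that $\cF$ is the pullback of a foliation on $V$, and such that the foliation $\cH$ induced by $\psi$ satisfies $K_\cH\equiv K_\cF$.
\end{thm}

The main difficulty lies in the next statement.

\begin{thm}\label{thm:fibration}
Let $\cH$ be a foliation on a projective manifold $X$, induced by an almost holomorphic map with rationally connected general fibers. If $-K_\cH$ is nef, then $\cH$ is induced by a locally trivial fibration onto a projective manifold.
\end{thm}

The only earlier proof we know is that of \cite{Ou21}, which develops the method of \cite{CH19} and \cite{CCM21}. It uses weak semistable reduction and a Kawamata cover to construct a smooth model of the map, on which the relative anticanonical class is nef up to exceptional divisors. Direct images on this model are studied with singular Hermitian metrics, descended to $X$, and shown to be numerically flat. Simpson's flat connections then give a splitting of $T_X$, from which the theorem follows.

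We need none of these tools, because we do not construct a splitting. We take the Chow family of leaves of $\cH$ and restrict it to a curve through an \emph{arbitrary} point of its base. After a finite base change and normalization, the resulting family $Z\to B$ has the property that $K_{Z/B}+\Delta$ is the pullback of $K_\cH$. Here $\Delta$ is \emph{effective}, and records the components of fibers which fall into the singular locus of $\cH$. So the following theorem applies.

\begin{thm}\label{thm:curve}
Let $g\colon Z\to B$ be a fibration from a normal projective variety onto a smooth curve, with smooth general fiber. Let $\Delta$ be an effective Weil divisor supported in fibers, such that $-(K_{Z/B}+\Delta)$ is Cartier and nef. Then $\Delta=0$, and all scheme-theoretic fibers of $g$ are isomorphic. In particular, $g$ is smooth.
\end{thm}

Thus a limit of leaves can neither break into several components nor lie in the singular locus. Purity of the exceptional locus then identifies the family of leaves with $X$, and purity of the branch locus shows that it is a smooth family.

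Theorem \ref{thm:curve} is a variant of the isotriviality theorem of Codogni, Patakfalvi and Zdanowicz \cite[Appendix A]{PZ20}. We prove it in full. The underlying idea, to cancel the relative canonical class against its nef opposite in a semipositivity theorem, is that of \cite{Cao19}, \cite{CH19} and \cite{PZ20}. Restriction to curves was used for Albanese morphisms in \cite{LTZZ10} and \cite{CH17}. The divisor $\Delta$ is a relative version of the boundary of the log leaves of Araujo and Druel \cite{AD13}, and the family of leaves is used in related ways in \cite{Dru17} and \cite[Section 5]{CS23}. Our contribution is to show that the statement over curves already implies Theorem \ref{thm:fibration}, where no morphism is given in advance. The splitting of $T_X$, which is a further result of \cite{Ou21}, is not reproved here.

Section \ref{section:foliations} fixes the terminology on foliations. Theorem \ref{thm:curve} is proved in Section \ref{section:curves}, and the families to which it applies are constructed in Section \ref{section:test}. The remaining theorems are proved in Section \ref{section:proofs}. All varieties are complex and irreducible. A fibration is a surjective projective morphism with connected fibers between normal varieties, and local triviality refers to the analytic topology.

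\section{Foliations}\label{section:foliations}

This section contains standard material, for which we refer to \cite{AD13} and \cite{LPT18}.

A foliation on a normal variety $X$ is a saturated subsheaf $\cF\subseteq T_X$ stable under the Lie bracket. Its canonical class is given by $\cO_X(-K_\cF)\cong\det\cF$. From now on $X$ is a projective manifold. We write $\Sing\cF$ for the locus where $\cF$ is not a subbundle. It has codimension at least two. If $r$ is the rank of $\cF$, then $\Sing\cF$ is the zero locus of the natural map $\det\cF\to\bigwedge^rT_X$, since a nowhere vanishing decomposable $r$-vector defines a subbundle. Leaves are taken in $X\setminus\Sing\cF$. Near a point of this open set, $\cF$ is defined by a submersion, whose fibers are called plaques.

Let $\psi\colon X\dashrightarrow V$ be a dominant rational map and $\cG$ a foliation on $V$. The pullback $\psi^{-1}\cG$ is the foliation equal to $(\mathrm{d}\psi)^{-1}(\psi^*\cG)$ on a dense open set. For $\cG=0$ we get the foliation induced by $\psi$, and such foliations are called algebraically integrable. The map $\psi$ is almost holomorphic if it restricts to a proper morphism between dense open subsets.

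Let $\cH$ be an algebraically integrable foliation of rank $r$. Its \emph{family of leaves} \cite[Lemma 3.2]{AD13} is the diagram
\[
\begin{tikzcd}
U \ar[d,"f"'] \ar[r,"e"] & X\\
V &
\end{tikzcd}
\]
in which $V$ is the normalization of the subvariety of the Chow variety whose general points are closures of leaves, and $U$ is the normalization of the universal cycle. The morphism $e$ is birational, $f$ is a fibration whose fibers $U_v$ have pure dimension $r$, and $e$ is finite on each $U_v$. We set $X_v=e(U_v)$. This is the support of the cycle parametrized by $v$. These cycles have a fixed degree, so only finitely many $v$ give the same set $X_v$.

We fix a smooth dense open subset $V_0\subseteq V$ over which the fibers of $f$ are normal varieties, mapped birationally onto closures of leaves. The foliation $\cH$ is induced by an almost holomorphic map exactly when the exceptional locus of $e$ does not dominate $V$. In that case we shrink $V_0$ so that, on $f^{-1}(V_0)$, the morphism $f$ is smooth and $e$ is an open immersion.

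Since $V$ is normal and $f$ is equidimensional, $f$ is universally open by Chevalley's criterion \cite[14.4.4]{EGA}. Hence $T\times_VU$ is irreducible whenever $T\to V$ is a morphism from a variety whose image meets $V_0$.

Any foliation $\cF$ on $X$ can be written as $\varphi^{-1}\cK$, where $\varphi\colon X\dashrightarrow S$ is dominant with irreducible general fibers, and no algebraic curve through a very general point of $S$ is tangent to $\cK$ \cite[Section 2.3]{LPT18}. The foliation induced by $\varphi$ is the \emph{algebraic part} of $\cF$.

We will use two general results on rational curves.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.4]{GHS03}}]\label{thm:GHS}
A fibration over a smooth projective curve with rationally connected general fiber has a section. The base of the maximal rationally connected (MRC) fibration of a projective manifold is not uniruled.
\end{thm}

\begin{thm}[{\cite{CP19}}]\label{thm:CP}
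Let $\cG$ be a foliation on a projective manifold. If $K_\cG$ is not pseudoeffective, then a general point lies on a rational curve tangent to $\cG$.
\end{thm}

The latter is \cite[Theorem 1.1]{CP19}, applied to the maximal destabilizing subsheaf of $\cG$ for a movable class on which $K_\cG$ is negative. It is needed only for Theorem \ref{thm:reduction}.

\section{Fibrations over curves}\label{section:curves}

In this section, $g\colon Z\to B$ is a fibration from a normal projective variety onto a smooth curve, with smooth general fiber. We fix a point $o\in B$ and set $F=g^*o$. Our aim is Theorem \ref{thm:curve}, which is proved at the end of the section.

For a vector bundle $\cE$ on $B$, let $\mu_{\min}(\cE)$ and $\mu_{\max}(\cE)$ be its extreme Harder--Narasimhan slopes, with $\mu_{\min}(0)=+\infty$. The following facts are standard (see \cite[Chapter 6]{Laz04}).
\begin{enumerate}
\item[(S1)] If $\cE'\to\cE$ is generically surjective, then $\mu_{\min}(\cE)\geqslant\mu_{\min}(\cE')$.
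\item[(S2)] Duals, symmetric powers and exterior powers of semistable bundles are semistable.
\item[(S3)] If $\alpha<\mu_{\min}(\cE)$ is rational, then $\Sym^k\cE\otimes\cO_B(-k\alpha o)$ is globally generated for all sufficiently large and divisible $k$.
\end{enumerate}
For a Weil divisor $M$ on $Z$, we write
\[
\cE(M)=g_*\cO_Z(M),\qquad \mu_-(M)=\mu_{\min}(\cE(M)),\qquad \mu_+(M)=\mu_{\max}(\cE(M)).
\]
The only positivity result for direct images that we quote is the following form of Fujita's semipositivity theorem.

\begin{thm}\label{thm:Fujita}
Assume that $Z$ is smooth. Let $N$ be a divisor with $N\sim_\bQ D+tF$, where $t\in\bQ$ and $D$ is an effective $\bQ$-divisor such that $(Z,D)$ is klt over a dense open subset of $B$. Then $\mu_-(K_{Z/B}+N)\geqslant t$.
\end{thm}

\begin{proof}
If $t=0$, then \cite[Lemma 2.3]{VZ01} says that $g_*(\cO_Z(K_{Z/B}+N)\otimes\cJ(D))$ is nef, where $\cJ(D)$ is the multiplier ideal. This is a subsheaf of full rank of $\cE(K_{Z/B}+N)$, so (S1) applies.

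In general, choose a finite cover $\tau\colon B'\to B$, \'etale over the critical values of $g$, with $t\deg\tau\in\mathbb Z$. Then $Z\times_BB'$ is smooth, and $t\tau^*o$ is $\bQ$-linearly equivalent to an integral divisor $\delta$, as $\mathrm{Pic}^0(B')$ is divisible. By the first case and flat base change, $\tau^*\cE(K_{Z/B}+N)\otimes\cO_{B'}(-\delta)$ is nef.
\end{proof}

\begin{lemma}\label{lemma:slope}
Let $L$ and $M$ be Cartier divisors on $Z$, with $L$ nef and $M$ very ample on a general fiber. Then
\[
\mu_-(K_{Z/B}+L+M)\geqslant\mu_-(M).
\]
If equality holds, then $\mu_+(mM)\leqslant m\mu_-(M)$ for every integer $m\geqslant 1$.
\end{lemma}

\begin{proof}
Take a resolution of $Z$ which is an isomorphism over the smooth locus. It leaves the bundles $\cE(mM)$ unchanged, and replaces $\cE(K_{Z/B}+L+M)$ by a subsheaf of full rank. By (S1), we may therefore assume that $Z$ is smooth.

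Let $\beta\in\bQ$ be such that $M-\beta F$ is big; this holds for $\beta\ll0$. Write $M-\beta F\sim_\bQ H+E$ with $H$ ample and $E$ effective. Let $\epsilon\in(0,1)$ be any rational number so small that $(Z,\epsilon E)$ is klt. We claim that
\begin{equation}\label{eq:slope}
\mu_-(K_{Z/B}+L+M)\geqslant(1-\epsilon)\mu_-(M)+\epsilon\beta.
\end{equation}
Indeed, let $\alpha<\mu_-(M)$ be rational, and let $k$ be large and divisible. By (S3), the linear system $|k(M-\alpha F)|$ has no base point on a general fiber. The system $|k(L+\epsilon H)|$ is very ample. Take general members $D_1$ and $D_2$ of these two systems, and set
\[
D=\epsilon E+\frac{1-\epsilon}{k}D_1+\frac1kD_2.
\]
By Bertini's theorem, $(Z,D)$ is klt over a dense open subset of $B$. Moreover
\[
L+M\sim_\bQ D+\big((1-\epsilon)\alpha+\epsilon\beta\big)F.
\]
We apply Theorem \ref{thm:Fujita} and let $\alpha$ tend to $\mu_-(M)$, which gives \eqref{eq:slope}. Letting $\epsilon$ tend to $0$ proves the first assertion.

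Now suppose that $\mu_+(mM)>m\mu_-(M)$. Choose rational numbers $\beta,\gamma$ with $\mu_-(M)<\beta<\gamma<\mu_+(mM)/m$. Let $\cE'$ be the maximal destabilizing subbundle of $\cE(mM)$. The multiplication maps $\Sym^k\cE'\to\cE(kmM)$ are nonzero, so (S3) shows that $M-\gamma F$ is $\bQ$-linearly equivalent to an effective divisor. Since $M+cF$ is big for $c\gg0$, it follows by convexity that $M-\beta F$ is big. By \eqref{eq:slope}, the inequality of the lemma is then strict.
\end{proof}

The next lemma replaces the use of flat connections. It is an elementary instance of a known principle on sections of bundles associated with a semistable bundle; compare \cite{RR84} and the Tannakian criterion in \cite{Zha26}.

\begin{lemma}\label{lemma:orbit}
Let $\cE$ be a semistable bundle on $B$, and let $\cI\subseteq\Sym^d\cE$ be a nonzero subbundle with the same slope as $\Sym^d\cE$. Then for any $b,b'\in B$, some linear isomorphism of fibers $\cE_b\cong\cE_{b'}$ carries $\cI_b$ to $\cI_{b'}$.
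\end{lemma}

\begin{proof}
Let $s$ and $k$ be the ranks of $\cE$ and $\cI$. Set $\cW=\bigwedge^k\Sym^d\cE$ and $W=\bigwedge^k\Sym^d\mathbb C^s$. Then $\cL=\det\cI$ is a line subbundle of $\cW$, whose degree is the slope of $\cW$. For each $b\in B$, the line $\cL_b\subseteq\cW_b$ determines a $\mathrm{GL}_s$-orbit $O_b$ in the projective space of lines in $W$. We must show that $O_b=O_{b'}$.

For $j\geqslant1$, let $J\subseteq\Sym^jW^*$ be the space of forms vanishing on $O_b$. It is a $\mathrm{GL}_s$-submodule, hence a direct summand, so it defines a direct summand $\cJ$ of $\Sym^j\cW^*$. The restriction map $\cJ\to\cL^{-j}$ vanishes at $b$. If it were nonzero, its image would be a quotient line bundle of $\Sym^j\cW^*$ of degree less than $-j\deg\cL$. This is impossible, as $\Sym^j\cW^*$ is semistable of slope $-j\deg\cL$ by (S2).

Hence every form vanishing on $O_b$ vanishes on $O_{b'}$. By symmetry the two orbits have the same Zariski closure. Both are open and dense in it, so they coincide.
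\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $A$ be a very ample divisor on $Z$. Set $\cE=\cE(A)$, $\mu=\mu_-(A)$ and $L=-(K_{Z/B}+\Delta)$. Since $\Delta$ is effective and supported in fibers,
\[
\cE(K_{Z/B}+L+A)=\cE(A-\Delta)
\]
is a subsheaf of full rank of $\cE$. By (S1), equality holds in Lemma \ref{lemma:slope} for $M=A$. Thus
\begin{equation}\label{eq:equality}
\mu_-(A-\Delta)=\mu\qquad\text{and}\qquad\mu_+(mA)\leqslant m\mu\quad\text{for all }m\geqslant1.
\end{equation}
The case $m=1$ shows that $\cE$ is semistable of slope $\mu$. Its subsheaf $\cE(A-\Delta)$ has full rank and slope at least $\mu$, so it equals $\cE$. As $A$ is base point free, this forces $\Delta=0$.

Consider the embedding $Z\subseteq\mathbb P(\cE)$ over $B$. For $d\gg0$, we have an exact sequence of vector bundles
\[
0\to\cI\to\Sym^d\cE\to\cE(dA)\to0,
\]
and for each $b\in B$ the forms in $\cI_b$ define the fiber $Z_b\subseteq\mathbb P(\cE_b)$ as a scheme. We may assume that $\cI\neq0$. The middle term is semistable of slope $d\mu$, and the quotient has slope at most $d\mu$ by \eqref{eq:equality}. So all three terms have slope $d\mu$. By Lemma \ref{lemma:orbit}, the fibers of $g$ are projectively equivalent.
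\end{proof}

\section{Construction of test families}\label{section:test}

Let $\cH$ be an algebraically integrable foliation of rank $r$ on a projective manifold $X$. We keep the notation of Section \ref{section:foliations} for its family of leaves.

Let $\iota\colon B\to V$ be a morphism from a smooth projective curve whose image meets $V_0$, and let $Z$ be the normalization of the variety $(B\times_VU)_{\mathrm{red}}$.
\[
\begin{tikzcd}
Z \ar[d,"g"'] \ar[r] \ar[rr,bend left,"\nu"] & U \ar[d,"f"] \ar[r,"e"'] & X\\
B \ar[r,"\iota"] & V &
\end{tikzcd}
\]
Then $g$ is a fibration, and the morphisms $Z_b\to U_{\iota(b)}\to X_{\iota(b)}$ are finite and surjective for every $b\in B$. We call $g$ a \emph{test family} if its fibers are reduced. This can always be achieved by replacing $B$ with a finite cover whose ramification indices are divisible by the multiplicities in the corresponding fibers. Any two points of $V$ lie on an irreducible curve, so every point of $V$ lies in $\iota(B)$ for some test family.

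\begin{lemma}\label{lemma:tangent}
Let $\cF$ be a foliation containing $\cH$. For every $v\in V$ and $x\in X_v\setminus\Sing\cF$, the germ of $X_v$ at $x$ is contained in the plaque of $\cF$ through $x$. If $\cF=\cH$, the two germs coincide.
\end{lemma}

\begin{proof}
Choose a test family and a point $b$ with $\iota(b)=v$. Let $h$ be a submersion defining $\cF$ near $x$. The differential of $h\circ\nu$ vanishes along general fibers of $g$. By continuity, it vanishes along $Z_b$ at the points where $g$ is smooth, and these are dense in $Z_b$. So $h\circ\nu$ is locally constant on $Z_b$, where defined. Since $Z_b\to X_v$ is finite and surjective, $h$ is constant on $X_v$ near $x$. The last assertion follows by comparing dimensions.
\end{proof}

\begin{lemma}\label{lemma:boundary}
Assume that $\cH$ is induced by an almost holomorphic map. Then every test family has smooth general fiber, and
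\[
K_{Z/B}+\Delta\sim\nu^*K_\cH
\]
for an effective Weil divisor $\Delta$ supported in fibers. The components of $\Delta$ are exactly the prime divisors $D\subseteq Z$ with $\nu(D)\subseteq\Sing\cH$.
\end{lemma}

\begin{proof}
Over $\iota^{-1}(V_0)$, the morphism $g$ is smooth and $\nu$ embeds its fibers as compact leaves. Let $Z^\circ\subseteq Z$ be the open set where $g$ is smooth and the restriction of $\nu$ to the fiber is an immersion. It contains the general fiber. It is also dense in every fiber, because the fibers are reduced and $\nu$ is finite on them. So its complement has codimension at least two.

On $Z^\circ$, the differential of $\nu$ makes $\det T_{Z/B}$ a line subbundle of $\nu^*\bigwedge^rT_X$. The natural map $\nu^*\det\cH\to\nu^*\bigwedge^rT_X$ takes values in this subbundle along general fibers, hence everywhere. We obtain a nonzero map
\[
\nu^*\det\cH|_{Z^\circ}\to\det T_{Z^\circ/B},
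\]
whose zero locus is $Z^\circ\cap\nu^{-1}(\Sing\cH)$. The closure $\Delta$ of its divisor of zeros has the required properties.
\end{proof}

\section{Proofs of the main theorems}\label{section:proofs}

We start with Theorem \ref{thm:reduction}. The following lemma and its proof are essentially \cite[Lemma 6.2]{Dru17}.

\begin{lemma}\label{lemma:almost}
Let $\cF$ be a foliation on a projective manifold $X$ which is regular or has a compact leaf. Then its algebraic part is induced by an almost holomorphic map.
\end{lemma}

\begin{proof}
Let $f\colon U\to V$ be the family of leaves of the algebraic part, and $\cK$ the foliation on $V$ whose pullback is $\cF$. By Lemma \ref{lemma:tangent}, each leaf of $\cF$ meets each $X_v$ in an open subset of $X_v$, for the analytic topology. Since $X_v$ is connected, it is contained in any compact leaf that it meets. Under either assumption, the Zariski open set
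\[
V_1=\{v\in V\mid X_v\cap\Sing\cF=\emptyset\}
\]
is therefore nonempty. For $v\in V_1$, the set $X_v$ lies in a single leaf.

Suppose that the exceptional locus of $e$ dominates $V$, and let $v\in V_1$ be very general. Then $U_v$ meets a curve contracted by $e$. The image of this curve in $V$ is a curve $C$ through $v$, and the sets $X_w$ with $w\in C$ have a common point. Hence $e(f^{-1}(C\cap V_1))$ lies in a single leaf of $\cF$. At a general point of $U_v$, the morphism $e$ is a local isomorphism and $f$ is a submersion. It follows that $C$ is tangent to $\cK$, contrary to the definition of the algebraic part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
By Lemma \ref{lemma:almost}, we have $\cF=\varphi^{-1}\cK$, where $\varphi\colon X\dashrightarrow S$ is almost holomorphic and induces the algebraic part. Let
\[
X\overset{\psi}{\dashrightarrow}V\dashrightarrow S
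\]
be its relative MRC fibration \cite[Section IV.5]{Kol96}. Thus $\psi$ is almost holomorphic with rationally connected general fibers, and restricts to the MRC fibration on a very general fiber of $\varphi$. Let $\cH$ be the foliation induced by $\psi$. As birational model of $V$, we take the base of the family of leaves of $\cH$. We have $\cF=\psi^{-1}\cG$, where $\cG$ is the pullback of $\cK$ to $V$. It remains to show that $P=K_\cF-K_\cH$ is numerically trivial.

We first check that $P$ is pseudoeffective. A rational curve tangent to $\cG$ through a very general point of $V$ would lie in a fiber of $V\dashrightarrow S$. Very general fibers are not uniruled by Theorem \ref{thm:GHS}, so there is no such curve. Let $\widetilde V\to V$ be a resolution which is an isomorphism over the smooth locus, and $\widetilde\cG$ the pullback of $\cG$. Then $K_{\widetilde\cG}$ is pseudoeffective by Theorem \ref{thm:CP}.

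The family of leaves is equidimensional. Hence, outside a subset of codimension at least two in $X$, the foliations $\cH$ and $\cF$ are regular and $\psi$ is a morphism to the locus where $V$ is smooth and $\cG$ is regular. There $\mathrm d\psi$ induces a map of vector bundles $\cF/\cH\to\psi^*\cG$, which is an isomorphism near a general fiber of $\psi$. Taking determinants, we see that $P$ is trivial on a general fiber, and that it is linearly equivalent to the sum of an effective divisor and the pullback of $K_{\widetilde\cG}$ under $X\dashrightarrow\widetilde V$. In particular, $P$ is pseudoeffective.

Let $C\subseteq X$ be a general complete intersection curve for a very ample divisor. A suitable finite cover $B\to C$ gives a test family $g\colon Z\to B$ for $\cH$, with a section $\sigma$ such that $\nu\circ\sigma$ is the map $B\to C$. Let $A$ be very ample on $Z$, and set
\[
L=-\nu^*K_\cF,\qquad M_k=A-k\nu^*P\quad(k\geqslant0).
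\]
Then $L$ is nef, and each $M_k$ is very ample on a general fiber. By Lemma \ref{lemma:boundary},
\[
M_{k+1}\sim K_{Z/B}+L+M_k+\Delta.
\]
So $\mu_-(M_{k+1})\geqslant\mu_-(M_k)$ by (S1) and Lemma \ref{lemma:slope}. The evaluation map $\cE(M_k)\to\sigma^*\cO_Z(M_k)$ is generically surjective, and therefore
\[
\deg\sigma^*A-k\deg(B/C)\,(P\cdot C)=\deg\sigma^*M_k\geqslant\mu_-(M_k)\geqslant\mu_-(A)
\]
for all $k$. Hence $P\cdot C\leqslant0$. A nonzero pseudoeffective class has positive degree on $C$, so $P\equiv0$.
\end{proof}

Next we deduce Theorem \ref{thm:main}, taking Theorem \ref{thm:fibration} for granted.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ and $\cH$ be as in Theorem \ref{thm:reduction}. Then $-K_\cH$ is nef. By Theorem \ref{thm:fibration}, up to a birational change of its target, $\psi$ is a locally trivial fibration $f\colon X\to Y$. Its fibers are rationally connected, and $\cF=f^{-1}\cG$ for a foliation $\cG$ on $Y$. Since $f$ is smooth, there is an exact sequence
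\[
0\to\cH\to\cF\to f^*\cG\to0.
\]
Thus $f^*K_\cG\sim K_\cF-K_\cH\equiv0$, and so $K_\cG\equiv0$.
\end{proof}

We now prove Theorem \ref{thm:fibration} in three steps. Let $\cH$ be as in its statement, and let $f\colon U\to V$ and $e\colon U\to X$ be its family of leaves. We may assume that the rank $r$ of $\cH$ satisfies $0<r<\dim X$.

\subsection{The family of leaves is $X$}
Since $-K_\cH$ is nef, Lemma \ref{lemma:boundary} and Theorem \ref{thm:curve} give the following property. It is the only consequence of nefness that we need.
\begin{itemize}
\item[$(*)$] The fibers of a test family are isomorphic to one another. They are rationally connected projective manifolds, and none of them is mapped into $\Sing\cH$.
\end{itemize}

\begin{lemma}\label{lemma:iso}
The fibers of $f$ are irreducible, and $e$ is an isomorphism.
\end{lemma}

\begin{proof}
Each $U_v$ is the image of a fiber of a test family. By $(*)$, it is irreducible and is not contained in $e^{-1}(\Sing\cH)$. As $e^{-1}(\Sing\cH)$ is also disjoint from the general fiber, it has codimension at least two in $U$.

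Let $x\in X\setminus\Sing\cH$. By Lemma \ref{lemma:tangent}, all the $X_v$ through $x$ have the same germ at $x$. Being irreducible, they coincide. So there are only finitely many such $v$, and $e^{-1}(x)$ is finite. By Zariski's main theorem, the exceptional locus of $e$ is contained in $e^{-1}(\Sing\cH)$. But the exceptional locus of a projective birational morphism onto a smooth variety has pure codimension one \cite[Corollary 2.63]{KM98}. It is therefore empty.
\end{proof}

\subsection{Smoothness in codimension one}
From now on we identify $U$ with $X$, so that $\cH$ is induced by the equidimensional fibration $f\colon X\to V$.

\begin{lemma}\label{lemma:codim-one}
The morphism $f$ is smooth outside a subset of codimension at least two in $X$.
\end{lemma}

\begin{proof}
Suppose that $f$ is smooth at no point of a prime divisor $D$. Then $D$ does not dominate $V$. The fibers of $f$ are irreducible of dimension $r$, so $f(D)$ is a divisor and $D=f^{-1}(f(D))$ as sets.

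Let $C\subseteq V$ be a general complete intersection curve for a very ample divisor. It is smooth, lies in the smooth locus of $V$, and meets $f(D)$. By Bertini's theorem, the scheme $f^{-1}(C)$ is smooth. By Theorem \ref{thm:GHS}, the fibration $f^{-1}(C)\to C$ has a section. Along this section the fibers are smooth, and hence so is $f$. The section meets $D$, a contradiction.
\end{proof}

\subsection{Local triviality}
To treat the remaining points, we make a base change to a transversal of the foliation. The passage from regularity of $\cH$ to smoothness of $f$, at the end of the next proof, is well known (see \cite[Corollary 2.11]{Hor07}).

\begin{lemma}\label{lemma:smooth}
The variety $V$ and the morphism $f$ are smooth.
\end{lemma}

\begin{proof}
Fix $v\in V$. By $(*)$, there is a point $x\in X_v\setminus\Sing\cH$. Let $T\subseteq X\setminus\Sing\cH$ be a smooth locally closed subvariety of codimension $r$ through $x$, everywhere transverse to $\cH$. Analytically near a point of $T$, the manifold $X$ is the product of $T$ and a plaque, and $f$ factors through the projection to $T$. Since the fibers of $f$ have dimension $r$, the morphism $f|_T\colon T\to V$ is quasi-finite. By Lemma \ref{lemma:codim-one}, it is \'etale outside a closed subset $\Sigma\subseteq T$ of codimension at least two.

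Let $X'$ be the normalization of the variety $(T\times_VX)_{\mathrm{red}}$.
\[
\begin{tikzcd}
X' \ar[d,"f'"'] \ar[r,"p"] & X \ar[d,"f"]\\
T \ar[r] & V
\end{tikzcd}
\]
The morphism $f'$ is projective and equidimensional. The morphism $p$ is quasi-finite, and \'etale outside $f'^{-1}(\Sigma)$, which has codimension at least two. By purity of the branch locus \cite[Expos\'e X, Th\'eor\`eme 3.1]{SGA1}, a dominant quasi-finite morphism from a normal variety to a smooth one is \'etale as soon as it is \'etale in codimension one. So $p$ is \'etale and $X'$ is smooth. Consequently $f'$ is flat with Cohen--Macaulay fibers. Since $T$ is normal, the diagonal $T\to T\times_VX$ lifts to a section of $f'$. In particular, every fiber of $f'$ has a smooth point.

We claim that the scheme $X'_x=f'^{-1}(x)$ is a rationally connected manifold. Choose a curve in $T$ which passes through $x$ and meets $f^{-1}(V_0)$. A finite cover $B$ of its normalized completion carries a test family $g\colon Z\to B$. Let $B^\circ\subseteq B$ be the open subset lying over the curve in $T$, and set $Z'=B^\circ\times_TX'$. This scheme is flat over $B^\circ$ and Cohen--Macaulay. It is finite over $B^\circ\times_VX$, and coincides with it over the generic point of $B^\circ$. Hence $Z'$ is integral, with normalization $g^{-1}(B^\circ)$. By $(*)$, the fibers of $Z'\to B^\circ$ are irreducible. Each has a smooth point and the general one is smooth, so $Z'$ is smooth in codimension one. By Serre's criterion it is normal. Thus $X'_x$ is a fiber of $g$, and the claim follows from $(*)$.

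After shrinking $T$ around $x$, we may now assume that $f'$ is smooth. The \'etale morphism $p$ identifies $T_{X'/T}$ with $p^*\cH$, so $\cH$ is regular along $X_v=p(X'_x)$. By Lemma \ref{lemma:tangent}, the reduced variety $X_v$ is smooth, and $X'_x\to X_v$ is a finite \'etale cover. Its degree divides $\chi(X'_x,\cO_{X'_x})$, which is $1$ because $X'_x$ is rationally connected. So the local isomorphism $p$ is injective on the compact set $X'_x$. It is then injective on $f'^{-1}(T_1)$ for some analytic open neighborhood $T_1$ of $x$ in $T$.

Since $p(X'_t)=X_{f(t)}$ for all $t\in T$, the map $T_1\to V$ is injective. As $V$ is normal of the same dimension as $T_1$, this map is an open embedding. Hence $V$ is smooth at $v$, and $f$ is isomorphic to the smooth morphism $f'$ over a neighborhood of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
By Lemmas \ref{lemma:iso} and \ref{lemma:smooth}, $\cH$ is induced by the smooth fibration $f\colon X\to V$ onto a projective manifold. The test families are then simply base changes of $f$. Joining an arbitrary point of $V$ to a fixed point of $V_0$ by an irreducible curve, we deduce from $(*)$ that all fibers of $f$ are isomorphic. By the theorem of Fischer and Grauert \cite{FG65}, a proper holomorphic submersion with isomorphic fibers is locally trivial.
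\end{proof}

\begin{thebibliography}{LTZZ10}

\bibitem[AD13]{AD13}
C. Araujo and S. Druel, \emph{On Fano foliations}, Adv. Math. \textbf{238} (2013), 70--118.

\bibitem[Bea83]{Bea83}
A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[CCM21]{CCM21}
F. Campana, J. Cao and S. Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. \textbf{8} (2021), 430--464.

\bibitem[CP19]{CP19}
F. Campana and M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{129} (2019), 1--49.

\bibitem[Cao19]{Cao19}
J. Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1137--1154.

\bibitem[CH17]{CH17}
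J. Cao and A. H\"oring, \emph{Manifolds with nef anticanonical bundle}, J. Reine Angew. Math. \textbf{724} (2017), 203--244.

\bibitem[CH19]{CH19}
J. Cao and A. H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. \textbf{28} (2019), 567--597.

\bibitem[CS23]{CS23}
P. Cascini and C. Spicer, \emph{Foliation adjunction}, arXiv:2309.10697.

\bibitem[Dru17]{Dru17}
S. Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Dru19]{Dru19}
S. Druel, \emph{On foliations with semi-positive anti-canonical bundle}, Bull. Braz. Math. Soc. (N.S.) \textbf{50} (2019), 315--321.

\bibitem[EGA]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem[FG65]{FG65}
W. Fischer and H. Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

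\bibitem[GHS03]{GHS03}
T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[H\"or07]{Hor07}
A. H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

\bibitem[Kol96]{Kol96}
J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04}
R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LPT18]{LPT18}
F. Loray, J. V. Pereira and F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem[LTZZ10]{LTZZ10}
S. Lu, Y. Tu, Q. Zhang and Q. Zheng, \emph{On semistability of Albanese maps}, Manuscripta Math. \textbf{131} (2010), 531--535.

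\bibitem[Ou21]{Ou21}
W. Ou, \emph{Foliations whose first Chern class is nef}, arXiv:2105.10309.

\bibitem[PZ20]{PZ20}
Zs. Patakfalvi and M. Zdanowicz, \emph{The weak Beauville--Bogomolov decomposition in characteristic $p\geq0$}, with an appendix joint with G. Codogni, arXiv:1912.12742.

\bibitem[RR84]{RR84}
S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[SGA1]{SGA1}
A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[VZ01]{VZ01}
E. Viehweg and K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001), 781--799; arXiv:math/0002203.

\bibitem[Zha26]{Zha26}
Y. Zhang, \emph{A criterion for associated bundles and the weak Beauville--Bogomolov decomposition}, arXiv:2608.10219.

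\end{thebibliography}

\end{document}
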